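# Smooth isothermic and constant mean curvature surfaces are limits of discrete ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth isothermic immersion into $\mathbb R^n$ with global conformal curvature-line coordinates is, on each compact set, a $C^\infty$ limit of discrete isothermic nets. The error has the optimal order $\varepsilon^2$, and the Christoffel, Goursat, Darboux and $T$-transforms converge at the same rate. We also prove that every compact piece of a non-compact constant mean curvature surface in $\mathbb R^3$, $S^3$ or $H^3$ is a limit of discrete nets with the same constant mean curvature. Here the topology is arbitrary and umbilics are allowed. In particular, every cmc-1 surface in $H^3$ is a limit of Hertrich-Jeromin's horospherical nets.

## 1. Introduction

A discrete isothermic net is a quadrilateral net with concircular faces whose cross-ratios are $-1$ [BP] or, more generally, of the form $a_m/b_n$. Hertrich-Jeromin [HJ] developed the transformation theory of these nets and used it to define *horospherical nets*, a discrete analogue of cmc-1 surfaces in $H^3$. Discrete cmc nets have since been defined in all space forms [HHP, BHRS, BHL]. The basic question is whether this theory approximates the smooth one.

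### Previous results

Convergence is well understood for nets governed by hyperbolic equations [BMS]. The isothermic equations are of mixed elliptic–hyperbolic type, and their discrete initial value problem is unstable.

The best general result I know is due to Bücking and Matthes [BM1]. They approximate a *real-analytic* isothermic surface in $\mathbb R^3$, and its Christoffel and Darboux transforms, *near an initial curve*, in $C^1$ and with error $O(\varepsilon)$. They point out that the existence of any sequence approximating a given smooth surface is not obvious. They also conjecture that second-order approximation is possible.

For minimal and cmc-1 surfaces, Weierstrass representations reduce the local problem to the convergence of discrete holomorphic maps [Sch, B1, BM2]. For other discretizations, [BHS] treats minimal surfaces and [L] treats simply connected umbilic-free cmc-1 surfaces. Bücking [B2] recently proved convergence of ring patterns for $\Delta u=\sinh 2u$, the equation of spacelike cmc surfaces in Minkowski space.

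### Results

A *flat atlas* on a surface $M$ has coordinates $z=x+iy$ and transition maps $z\mapsto\pm z+\text{const}$. Call $\varepsilon>0$ *admissible* if all these constants lie in $2\varepsilon\mathbb Z^2$. The lattices $\varepsilon\mathbb Z^2$ in the charts then fit together. A *grid atlas* is one with arbitrarily small admissible $\varepsilon$. Below, $\varepsilon$ is always small and admissible.

The coordinates are *global* if they come from one local diffeomorphism $M\to\mathbb R^2$, in which case every $\varepsilon$ is admissible. This covers all plane domains and all simply connected $M$.

An immersion $f:M\to\mathbb R^n$ is *isothermic* if, in a flat atlas,
$$|f_x|=\alpha e^u,\quad |f_y|=\beta e^u,\quad f_x\cdot f_y=0,\quad f_{xy}\in\operatorname{span}(f_x,f_y),\qquad \alpha_y=\beta_x=0. \tag{1}$$
The coordinates are *conformal* if $\alpha=\beta=1$. We write "$O(\varepsilon^k)$ in $C^\infty$" if every iterated difference quotient is uniformly $O(\varepsilon^k)$.

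**Theorem A.** *Let $f:M\to\mathbb R^n$ be a $C^\infty$ isothermic immersion in global conformal coordinates, and let $K\subset M$ be compact. For all small $\varepsilon$ there is a net $F^\varepsilon$, defined on the lattice faces with centre in $K$, whose faces are concircular with cross-ratio exactly $-1$, and such that*
$$F^\varepsilon=f+\varepsilon^2f_1+\dots+\varepsilon^{2m}f_m+O(\varepsilon^{2m+2})\quad\text{in }C^\infty\quad\text{for every }m\ge0. \tag{2}$$
*The $f_j$ are smooth and independent of $\varepsilon$.*

*If $M$ is simply connected and $n\le4$, the suitably normalized Christoffel, Goursat, Darboux and $T$-transforms of [HJ] converge to those of $f$, with error $O(\varepsilon^2)$ in $C^\infty$.*

The order two is optimal. If the first difference quotients of a net are within $o(\varepsilon^2)$ of those of $(\cos x,\sin x,y)$, its cross-ratios have modulus $1-\varepsilon^2/12+o(\varepsilon^2)$.

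Call a compact set *non-trapping* if it contains no complete coordinate line, closed or not.

**Theorem B.** *Let $f:M\to\mathbb R^n$ be isothermic in a conformal flat atlas, with $M$ of any topology, and let $K$ be non-trapping. A neighbourhood of $K$ has a grid atlas satisfying (1), with $\alpha,\beta$ as close to $1$ as desired. For this atlas there is a finite set $\Sigma$ such that (2) holds on every compact subset of $K\setminus\Sigma$, for isothermic nets with cross-ratios $-\alpha^2/\beta^2$.*

We model the space form of curvature $c$ by a component of
$$M_c=\{X\in\mathbb R^{4,1}:\langle X,X\rangle=0,\ \langle X,Q\rangle=-1\},\qquad\langle Q,Q\rangle=-c.$$
Consider a quadrangulation whose edges are alternately horizontal and vertical around each face. A *cmc-$H$ net* assigns to each vertex a point $X\in M_c$ and a unit vector $N\in T_XM_c$. Its faces must be concircular with cross-ratio $-1$, and on each edge
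$$N_j-N_i=-\Big(H\pm\frac{\varepsilon^2}{|X_j-X_i|^2}\Big)(X_j-X_i). \tag{3}$$
The upper sign always refers to horizontal edges. Equation (3) says that $N+HX$ is a Christoffel dual of $X$. So these nets have constant mean curvature $H$ in the sense of [BHL, BHRS].

**Theorem C.** *Let $f:M\to M_c$ be an immersion of a connected, oriented, non-compact surface, with unit normal $N_f$ and constant mean curvature $H$. Let $K\subset M$ be compact.*

*(a) For every $\delta>0$, a neighbourhood of $K$ has a quadrangulation with faces of diameter less than $\delta$ that carries a cmc-$H$ net $\delta$-close to $(f,N_f)$ at every vertex.*

*(b) If $M$ is simply connected and $f$ has no umbilics, there are cmc-$H$ nets on the $\varepsilon$-lattice with $(X,N)=(f,N_f)+O(\varepsilon^2)$ in $C^\infty$ on $K$.*

*For $(c,H)=(-1,1)$ these nets are horospherical in the sense of [HJ].*

Part (a) applies, for example, to any closed oriented cmc surface with one arbitrarily small disc removed. I do not prove that the last disc can be filled. For isothermic surfaces that are not cmc, closed curvature lines and singular points of the coordinate net are not covered.

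## 2. Tools

Put $h=\varepsilon/2$, and let $\sigma$ run over $\{\pm1\}^2$. The operators
$$D_kg(p)=\frac1{2\varepsilon}\sum_\sigma\sigma_k\,g(p+h\sigma)\quad(k=1,2),\qquad D_{12}g(p)=\frac1{\varepsilon^2}\sum_\sigma\sigma_1\sigma_2\,g(p+h\sigma)$$
map vertex functions to face functions and conversely. If $\delta_x,\delta_y$ are the central difference quotients, then $D_{12}=\delta_x\delta_y$, while $D_1,D_2$ are averages of $\delta_x,\delta_y$.

An operator has *order zero* if it is a finite sum of shifts with coefficients smooth in $(p,\varepsilon)$ up to $\varepsilon=0$. Examples are $\varepsilon D_k$ and $\varepsilon^2D_{12}$. For smooth $\varphi$, Taylor's formula gives, modulo operators of order zero applied to $g$,
$$D_k(\varphi g)\equiv\varphi D_kg,\qquad D_{12}(\varphi g)\equiv\varphi D_{12}g+\varphi_xD_2g+\varphi_yD_1g. \tag{4}$$

Let $\kappa=(-1)^{m+n}$ at $\varepsilon(m,n)$ and at $\varepsilon(m+\frac12,n+\frac12)$. This checkerboard function is independent of the chart, and
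$$D_1(\kappa g)=\kappa D_2g,\qquad D_2(\kappa g)=\kappa D_1g. \tag{5}$$
We use the norm $\|g\|^2=\varepsilon^2\sum|g|^2$. Weak limits refer to piecewise constant extensions in $L^2$.

**Lemma 1.** *Let $g_\varepsilon$ be supported in a fixed compact set, with $g_\varepsilon,D_1g_\varepsilon,D_2g_\varepsilon$ bounded in norm. If $g_\varepsilon\rightharpoonup0$ and $\kappa g_\varepsilon\rightharpoonup0$, then $\|g_\varepsilon\|\to0$.*

*Proof.* By (4) we may localize to one chart and take Fourier transforms. The symbol of $-D_1^2-D_2^2$ is $2\varepsilon^{-2}(1-\cos\varepsilon\xi_1\cos\varepsilon\xi_2)$. On the frequency torus, it dominates a fixed multiple of the squared distance to $\{0,(\pi/\varepsilon,\pi/\varepsilon)\}$. So the squared $L^2$ norm of $\hat g_\varepsilon$ outside the $R$-discs about these two points is $O(R^{-2})$. On the recentred discs, $\hat g_\varepsilon\to0$ boundedly and pointwise. ∎

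The next lemma follows an idea of Strang [St]. Let $E_\varepsilon$ be a nonlinear difference operator, imposed at the lattice sites in $K$. By a *family* we mean a smooth function of $(p,\varepsilon)$ that is even in $\varepsilon$.

**Lemma 2.** *Suppose the following hold for every family $U$ with $U(\cdot,0)=f$.*

1. *For each family $v$, the function $E_\varepsilon(U+tv)(p)$ is smooth in $(p,\varepsilon,t)$ near $\varepsilon=t=0$ and even in $\varepsilon$. Also $E_0(f)=0$.*
2. *If $L_0$ is the linearization of $E_0$ at $f$, then $L_0v=g$ on $K$ has a smooth solution for every smooth $g$.*
3. *The linearization $L_\varepsilon$ at $U(\cdot,\varepsilon)$ has a right inverse $R_\varepsilon$ bounded uniformly in $\varepsilon$.*
4. *For some $r$, $E_\varepsilon$ is defined, with second derivative at most $\varepsilon^{-r}$, on the ball of radius $\varepsilon^r$ about $U(\cdot,\varepsilon)$.*

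*Then $E_\varepsilon(F^\varepsilon)=0$ has solutions with an expansion (2).*

*Proof.* Suppose $f+\dots+\varepsilon^{2m-2}f_{m-1}$ has residual $\varepsilon^{2m}g_m+O(\varepsilon^{2m+2})$ on $K$. Choose $f_m$ with $L_0f_m=-g_m$ there, and continue inductively. Borel's lemma gives a family $U$ with this Taylor series, so that $E_\varepsilon(U)=O(\varepsilon^\infty)$ on $K$.

The map $g\mapsto g-E_\varepsilon(U+R_\varepsilon g)$ is a contraction of the ball of radius $\varepsilon^{r+1}$. Its fixed point has norm $O(\varepsilon^\infty)$. Passing to the supremum of a difference quotient costs only a fixed power of $\varepsilon^{-1}$. Hence $F^\varepsilon=U+R_\varepsilon g$ satisfies (2). ∎

**Lemma 3.** *Let $T$ be an invertible matrix function on a simply connected domain, with $dT=T(A_1dx+A_2dy)$. Let $\mathcal T_{ij}$ be edge matrices with trivial product around faces. Suppose that on edges in direction $k$ with midpoint $p$ we have $\mathcal T=\Theta_k(p,\varepsilon)+O(\varepsilon^3)$ in $C^\infty$, where $\Theta_k$ is smooth and*
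$$\Theta_k=I+\varepsilon A_k+O(\varepsilon^2),\qquad\Theta_k(p,-\varepsilon)=\Theta_k(p,\varepsilon)^{-1}.$$
*Then the solution of $T^\varepsilon_j=T^\varepsilon_i\mathcal T_{ij}$ that agrees with $T$ at a base vertex is $T+O(\varepsilon^2)$ in $C^\infty$ on compact sets.*

*Proof.* The symmetry forces $\Theta_k=I+\varepsilon A_k+\frac12\varepsilon^2A_k^2+O(\varepsilon^3)$. The same holds for $T_i^{-1}T_j$. So $B=T^\varepsilon T^{-1}$ satisfies $B_j=B_i(I+\varepsilon^3r_{ij})$, with $r$ bounded in $C^\infty$. Multiplying along $O(1/\varepsilon)$ edges gives $B=I+O(\varepsilon^2)$. Taking differences of the recursion gives the higher estimates. ∎

**Making an atlas rational.** Near a compact set, take a finite flat atlas with connected overlaps, $z_i=\sigma_{ij}z_j+c_{ij}$. Consider the vector space of cocycles, that is, families $s_{ij}\in\mathbb R^2$ with $s_{ik}=\sigma_{ij}s_{jk}+s_{ij}$ on triple overlaps. It contains $(c_{ij})$. It is defined over $\mathbb Z$, so its rational points are dense. For a partition of unity $\chi_k$ and a small cocycle $s$, the maps
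$$z_i^s=z_i+\sum_k\chi_ks_{ik} \tag{6}$$
form a flat atlas with constants $c_{ij}+s_{ij}$. This is a grid atlas for a dense set of small $s$.

The construction also works with finitely many cone points. Use sector charts with the cone point at the origin, and require $s_{ij}=0$ for sectors at the same point. Choose the partition of unity so that only these sectors contribute near that point. The atlas is then unchanged near the cone points, and they become vertices with $\kappa=1$.

## 3. Isothermic nets

### 3.1 The equations and their linearization

On a face with centre $p$, put $X=D_1F$, $Y=D_2F$ and $Z=D_{12}F$. The edge vectors are $\varepsilon(X\pm hZ)$ and $\varepsilon(Y\pm hZ)$. Assume that $X,Y$ are independent, and let $sX+tY$ be the orthogonal projection of $Z$ to their span.

The face is planar exactly when $Z=sX+tY$. Identifying its plane with $\mathbb C$, its cross-ratio is then $(X^2-h^2Z^2)/(Y^2-h^2Z^2)$. This equals $-\alpha^2/\beta^2$ exactly when $AX^2+2BXY+CY^2=0$, where
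$$A=\alpha^{-2}-\mu s^2,\quad B=-\mu st,\quad C=\beta^{-2}-\mu t^2,\quad \mu=h^2(\alpha^{-2}+\beta^{-2}).$$
Since $X/Y$ is not real, this means $|X/Y|^2=C/A$ and $\operatorname{Re}(X/Y)=-B/A$.

By (1), the shape operators of $f$ commute. So its normal bundle is flat and has local parallel orthonormal frames $n_k$. Near the jet of $f$, the isothermic condition on the face is therefore $E_\varepsilon(F)=0$, where
$$E_\varepsilon(F)=\left(\frac{A|X|^2-C|Y|^2}{2e^{2u}}+i\,\frac{X\cdot Y+(B/A)|Y|^2}{\alpha\beta e^{2u}},\ \ \big(e^{-u}n_k\cdot(Z-sX-tY)\big)_k\right).$$
The functions $\alpha,\beta,u,n_k$ are evaluated at $p$. The right side is smooth in $(p,\varepsilon^2,X,Y,Z)$. This gives conditions 1 and 4 of Lemma 2.

Write a variation of $f$ as
$$v=a\,f_x/\alpha+b\,f_y/\beta+e^u\sum\nu^kn_k,\qquad w=a+ib.$$
Here and below, unknowns and equations are sections of flat Euclidean bundles.

Equation (1) implies $f_{xy}=u_yf_x+u_xf_y$. So the normal part of $L_0v$ is $e^{-u}n_k\cdot(v_{xy}-u_yv_x-u_xv_y)$. The factor $e^u$ in $v$ cancels the first derivatives of $\nu$ in this expression. We obtain
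$$L_0(w,\nu)=\big(\alpha^{-1}w_x+i\beta^{-1}w_y,\ \ \nu_{xy}+P_1w_x+P_2w_y\big)+B_0(w,\nu), \tag{7}$$
with smooth real-linear coefficients $P_1,P_2,B_0$.

For a family $U$, the triple $(X,Y,Z)$ differs from $(f_x,f_y,f_{xy})$ by $\varepsilon^2$ times a smooth function. Together with (4), this gives
$$L_\varepsilon(w,\nu)=\big(\alpha^{-1}D_1w+i\beta^{-1}D_2w,\ \ D_{12}\nu+P_1D_1w+P_2D_2w\big)+B_\varepsilon(w,\nu), \tag{8}$$
where $B_\varepsilon$ has order zero.

### 3.2 The smooth linear problem

**Lemma 4.** *Let $K$ be non-trapping. In some neighbourhood of $K$, coordinate segments have bounded length. There is an operator $S$, bounded $H^m\to H^{m+1}$ for all integers $m\ge0$, whose values are supported in a fixed compact set and which satisfies $\partial_x\partial_ySg=g$ on a fixed neighbourhood of $K$.*

*Proof.* Arbitrarily long segments in shrinking neighbourhoods of $K$ would subconverge to a complete line in $K$. This proves the first claim.

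Consequently each point of $K$ lies in a thin embedded horizontal rectangle whose two ends miss $K$. Take finitely many such rectangles, and functions $\rho_j$ supported in them with $\sum\rho_j=1$ near $K$. Set
$$S_xg=\sum_j\chi_j\int\rho_jg\,dx.$$
The integral starts at the left end of the $j$-th rectangle, and $\chi_j$ cuts off near its right end, away from $K$.

Then $\partial_xS_xg=g$ near $K$. The operators $S_x$, $\partial_xS_x$ and $[\partial_y,S_x]$ are bounded on each $H^m$. Define $S_y$ likewise and put $S=S_yS_x$. Both $\partial_yS$ and $\partial_xS=S_y\partial_xS_x+[\partial_x,S_y]S_x$ are bounded on $H^m$. ∎

Let $\mathcal N(K)$ be the space of $L^2$ solutions of $L_0^*(\Phi,\psi)=0$ on $M$ that are supported in $K$.

**Lemma 5.** *If $K$ is non-trapping, then $\dim\mathcal N(K)<\infty$. If moreover $\mathcal N(K)=0$, condition 2 of Lemma 2 holds.*

*Proof.* Let $\Pi$ be a compactly supported parametrix, valid near $K$, of the elliptic operator $\alpha^{-1}\partial_x+i\beta^{-1}\partial_y$. Put
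$$R(g_1,g_2)=\big(\Pi g_1,\ S(g_2-(P_1\partial_x+P_2\partial_y)\Pi g_1)\big).$$
This operator gains one derivative. Let $\chi$ equal $1$ near $K$ and be supported sufficiently close to $K$. By (7), $\mathcal K=\chi(L_0R-I)$ also gains one derivative, so it is compact on $L^2$. On $K$ we have $L_0R=I+\mathcal K$. Hence $\mathcal N(K)\subset\ker(I+\mathcal K^*)$, which is finite-dimensional.

If $\mathcal N(K)=0$, the space $L_0C_c^\infty(M)+C_c^\infty(M\setminus K)$ is dense in $L^2$. The range of $I+\mathcal K$ is closed and has finite codimension. So any $g\in C_c^\infty$ can be written as
$$g=(I+\mathcal K)g'+L_0v_0+g'',$$
with $v_0,g''$ smooth and $g''=0$ on $K$. Since $\mathcal K$ gains a derivative, $g'$ is smooth. Then $v=Rg'+v_0$ solves $L_0v=g$ on $K$. ∎

**Lemma 6.** *In global conformal coordinates, every compact $K$ is non-trapping and has $\mathcal N(K)=0$.*

*Proof.* The first claim holds because $x$ and $y$ are bounded on $K$. By (7), an element of $\mathcal N(K)$ satisfies
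$$|\psi_{xy}|\le C(|\Phi|+|\psi|),\qquad|\Phi_x-i\Phi_y|\le C(|\Phi|+|\psi|+|\nabla\psi|). \tag{9}$$
Indeed, the adjoint equation first gives $\psi_{xy}\in L^2$. Integration in the rectangles of Lemma 4 gives $\psi\in H^1$. Ellipticity then gives $\Phi\in H^1$.

We use a Carleman weight. Put $\varphi=e^{x+y}$ and $\|g\|_\tau=\|e^{\tau\varphi}g\|_{L^2}$. For compactly supported $g$,
$$\langle(\partial_x-\tau\varphi_x)g,g\rangle=-\tau\int\varphi_x|g|^2,$$
and likewise for $y$. Since $\varphi_x,\varphi_y>0$, applying this to $e^{\tau\varphi}\psi$, $e^{\tau\varphi}\psi_x$ and $e^{\tau\varphi}\psi_y$ gives, for $\tau\ge1$,
$$\|\psi\|_\tau+\|\nabla\psi\|_\tau\le C\tau^{-1}\|\psi_{xy}\|_\tau .$$
The operator $\mathcal D=\partial_z-\tau\varphi_z$ satisfies $[\mathcal D^*,\mathcal D]=\tau\Delta\varphi/2>0$. Hence
$$\|\Phi\|_\tau\le C\tau^{-1/2}\|\Phi_x-i\Phi_y\|_\tau .$$
Both estimates extend to our $(\Phi,\psi)$ by mollification. For large $\tau$, they and (9) force $\Phi=\psi=0$. ∎

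### 3.3 Discrete stability

The discrete system has a checkerboard mode with no counterpart in the smooth system. The main point of the next proof is that this mode decouples in the limit and satisfies an elliptic equation.

**Proposition 7.** *If $K$ is non-trapping and $\mathcal N(K)=0$, condition 3 of Lemma 2 holds.*

*Proof.* It suffices to show that $\|(\Phi,\psi)\|\le C\|L_\varepsilon^*(\Phi,\psi)\|$ for face functions supported in $K$. We can then take $R_\varepsilon=L_\varepsilon^*(L_\varepsilon L_\varepsilon^*)^{-1}$. Suppose instead that, along a sequence $\varepsilon\to0$,
$$\|(\Phi_\varepsilon,\psi_\varepsilon)\|=1,\qquad\|L_\varepsilon^*(\Phi_\varepsilon,\psi_\varepsilon)\|\to0.$$

*Derivative bounds.* By (8), the second component of $L_\varepsilon^*$ is $D_{12}\psi_\varepsilon$ plus terms of order zero. So $\delta_x\delta_y\psi_\varepsilon$ is bounded in norm. By Lemma 4, the runs of nonzero values of $\delta_y\psi_\varepsilon$ along horizontal lines have bounded length. The one-dimensional Poincaré inequality therefore bounds $\delta_y\psi_\varepsilon$. The same argument bounds $\delta_x\psi_\varepsilon$.

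The first component of $L_\varepsilon^*$ now bounds $\alpha^{-1}D_1\Phi_\varepsilon-i\beta^{-1}D_2\Phi_\varepsilon$. For finitely supported $\Phi$,
$$\sum\alpha\beta\,|\alpha^{-1}D_1\Phi-i\beta^{-1}D_2\Phi|^2=\sum\Big(\frac\beta\alpha|D_1\Phi|^2+\frac\alpha\beta|D_2\Phi|^2\Big),$$
because the cross term vanishes on summation by parts. Thus $D_1\Phi_\varepsilon$ and $D_2\Phi_\varepsilon$ are bounded.

*Weak limits.* Pass to a subsequence with $\Phi_\varepsilon\rightharpoonup\Phi$, $\psi_\varepsilon\rightharpoonup\psi$ and $\kappa\Phi_\varepsilon\rightharpoonup\Phi'$. The average of $\kappa\psi_\varepsilon$ over two horizontally adjacent faces is $\pm h\,\delta_x\psi_\varepsilon$. Hence $\kappa\psi_\varepsilon\rightharpoonup0$.

Testing against smooth $(w,\nu)$ gives $(\Phi,\psi)\in\mathcal N(K)=0$.

Next test against $(\kappa w,0)$ with $w$ smooth. By (5) and (8), $L_\varepsilon(\kappa w,0)$ is $\kappa$ times a smooth function, up to $O(\varepsilon)$. Since $\kappa\psi_\varepsilon\rightharpoonup0$, the limit is
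$$\langle\Phi',\ \alpha^{-1}w_y+i\beta^{-1}w_x+B'w\rangle=0,$$
with a smooth real-linear coefficient $B'$. So $\Phi'$ solves a homogeneous equation of Cauchy–Riemann type. It vanishes outside $K$, and a non-trapping set contains no component of $M$. Carleman's unique continuation theorem gives $\Phi'=0$.

Lemma 1 now gives $\|(\Phi_\varepsilon,\psi_\varepsilon)\|\to0$, a contradiction. ∎

### 3.4 Proof of Theorem A

Lemmas 2, 5 and 6 and Proposition 7 give the nets and the expansion (2).

For the transformations, first enlarge $K$ to a disc, and regard $\mathbb R^n$ as a subspace of the quaternions. With edge labels $a_{ij}=\pm\varepsilon^2$, the $T$-system of [HJ], rescaled by real numbers, has edge matrices
$$\mathcal T_{ij}=(1-\lambda a_{ij})^{-1/2}\left(I+\lambda a_{ij}\begin{pmatrix}F_i\\1\end{pmatrix}(F_j-F_i)^{-1}(1,\,-F_j)\right).$$
By [HJ, §3], their product around each face is trivial. The expression in parentheses fixes $(F_j,1)^t$ and multiplies $(F_i,1)^t$ by $1-\lambda a_{ij}$. Hence $\mathcal T_{ji}=\mathcal T_{ij}^{-1}$.

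Replacing $F^\varepsilon$ by $f$ changes $\mathcal T_{ij}$ by $O(\varepsilon^3)$ in $C^\infty$. So Lemma 3 applies, with limit system
$$dT=\lambda T\begin{pmatrix}f\\1\end{pmatrix}df^*\,(1,\,-f),\qquad df^*=f_x^{-1}dx-f_y^{-1}dy.$$
The $T$-transforms $T^\varepsilon F^\varepsilon$ and the Darboux transforms $(T^\varepsilon)^{-1}p_0$ therefore converge as claimed, as maps into $\mathbb HP^1$.

For the Christoffel transform, apply Lemma 3 to the unipotent matrices with off-diagonal entry $a_{ij}(F_j-F_i)^{-1}$. These arguments use only that $F^\varepsilon=f+O(\varepsilon^2)$ in $C^\infty$, so they can be iterated. This covers Goursat transforms, which are compositions of Christoffel and Möbius transformations. ∎

### 3.5 Proof of Theorem B

Write (6) as $(x_i+p_i,\ y_i+q_i)$. The functions $\partial_yp_i$ and $\partial_xq_i$ are independent of the chart. Near $K$, put
$$x_i'=x_i+p_i-S_y\partial_yp_i,\qquad y_i'=y_i+q_i-S_x\partial_xq_i.$$
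These coordinates have the same transition maps as (6), and $\partial_yx'=\partial_xy'=0$. So they satisfy (1), with $\alpha,\beta\to1$ as $s\to0$. Choose $s$ so that they form a grid atlas.

By Lemma 5, $\mathcal N(K)$ is finite-dimensional. If it is nonzero, pick a point in the support of a nonzero element and pass to the subspace of elements vanishing near that point. Repeating this gives a finite set $\Sigma$ that meets the support of every nonzero element. Thus $\mathcal N(K')=0$ for every compact $K'\subset K\setminus\Sigma$. Apply Lemmas 2 and 5 and Proposition 7 to $K'$. ∎

## 4. A discrete Gauss equation for cmc nets

### 4.1 The smooth equations

Away from umbilics, the Hopf differential of a cmc-$H$ immersion gives a flat atlas in which
$$\mathrm I=e^{2u}|dz|^2,\qquad \mathrm{II}=H\,\mathrm I+dx^2-dy^2.$$
The principal curvatures are $k_{1,2}=H\pm e^{-2u}$. The Gauss equation and its linearization are
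$$\Delta u+W(u)=0,\qquad W(u)=(c+H^2)e^{2u}-e^{-2u},\qquad J=\Delta+W'(u). \tag{10}$$
Up to the factor $e^{2u}$, $J$ is the Jacobi operator. Regarded as taking values in 2-forms, it is smooth across umbilics.

Let $G$ be the group of orientation-preserving isometries of $M_c$. Its Lie algebra is $\mathfrak g=\Lambda^2Q^\perp$, acting by $(a\wedge b)v=\langle a,v\rangle b-\langle b,v\rangle a$. Put $P=Q-cX$ and $*du=-u_ydx+u_xdy$. The principal frame $T=(X,N,e_1,e_2)$, viewed as a map into $G$, satisfies
$$dT\,T^{-1}=(*du)\,e_1\wedge e_2+e^ue_1\wedge(P+k_1N)\,dx+e^ue_2\wedge(P+k_2N)\,dy. \tag{11}$$

Call a compact connected domain with nonempty smooth boundary *good* if $0$ is not a Dirichlet eigenvalue of the Jacobi operator. Along a strictly increasing family of domains, each eigenvalue strictly decreases. So all but countably many members of the family are good. In particular, $K$ lies in the interior of a good domain, whose boundary may be taken real-analytic.

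### 4.2 The discrete equation

For a vertex function $u$, define on edges
$$\ell_{ij}=\varepsilon e^{(u_i+u_j)/2},\qquad k_{ij}=H\pm e^{-u_i-u_j},\qquad\mu_{ij}=\sqrt{1-\tfrac14(k_{ij}^2+c)\ell_{ij}^2}.$$
Consider a corner $0$ of a face, with neighbours $1,2$ and opposite vertex $3$. Define angles $\theta,\vartheta\in(0,\pi)$ by
$$\theta=\frac\pi2+g(u_3-u_0,\,u_1-u_2),\qquad g(a,b)=\arcsin\Big(\tanh\frac a2\cosh\frac b2\Big),$$
$$\mu_{01}\mu_{02}\cos\vartheta=\cos\theta-\tfrac14(k_{01}k_{02}+c)\,\ell_{01}\ell_{02}. \tag{12}$$
Set $\mathcal G(u)(p)=\sum\vartheta-2\pi$, summed over the corners at $p$.

**Lemma 8.** *Suppose the angles $\theta$ lie in a fixed compact subset of $(0,\pi)$, the $k_{ij}$ are bounded, and the $\ell_{ij}$ are sufficiently small. If $\mathcal G(u)=0$ at the interior vertices of a simply connected quadrangulation, then there is a cmc-$H$ net with $|X_j-X_i|=\ell_{ij}$.*

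*Proof. Edges.* Given $(X,N)$ and a unit vector $e\in T_XM_c$ orthogonal to $N$, put
$$d=\ell\mu\,e+\tfrac12\ell^2(kN+P). \tag{13}$$
Then $|d|=\ell$. The reflection $R_d$ in $d^\perp$ fixes $Q$ and maps $(X,N)$ to $(X+d,N-kd)$. This is an edge satisfying (3), and every such edge has the form (13).

*Faces.* At the corner $0$, choose two directions $e$ that make the oriented angle $\vartheta$. By (12), the two edge vectors make the angle $\theta$ and span a Euclidean plane. The corresponding affine plane meets $M_c$ in a circle.

By the cosine law, $\theta$ is the angle of the convex cyclic quadrilateral with sides $\ell_{ij}$. This quadrilateral determines $X_3$ on the circle. Its cross-ratio is $-1$, since $\ell_{01}\ell_{23}=\ell_{02}\ell_{13}$.

The product of the four edge reflections is a rotation of the plane. It fixes $X_0$, whose projection to the plane is nonzero, so it is the identity. Reflection therefore defines $N_3$ consistently, and
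$$k_{01}d_{01}+k'_{13}d_{13}=k_{02}d_{02}+k'_{23}d_{23}$$
for some numbers $k'_{13},k'_{23}$. The prescribed $k_{13},k_{23}$ satisfy the same equation, because the Christoffel form $\pm d/|d|^2$ is closed on a quadrilateral of cross-ratio $-1$. Since $d_{13}$ and $d_{23}$ are independent, $k'=k$.

Thus (3) holds on all four edges, and (12) gives the angle between the directions $e$ at every corner. These angles are consistently oriented because the $\ell_{ij}$ are small.

*Gluing.* The group $G$ acts simply transitively on triples $(X,N,e)$. So adjacent faces can be glued in exactly one way. The holonomy around a vertex is the rotation about $N$ through $\sum\vartheta=2\pi$, which is trivial. ∎

**Frames.** At a vertex of valence four, choose $e_1,e_2$ so that the four edge directions deviate from $e_1,e_2,-e_1,-e_2$ by angles $\eta_E,\eta_N,\eta_W,\eta_S$ with sum zero. Thus $\eta_N-\eta_E$ is $\vartheta_{NE}$ minus the mean of the four $\vartheta$, and cyclically. These formulas define $\eta$ even when $\mathcal G(u)\neq0$. Along a horizontal edge, the frame changes by
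$$\mathcal T_{ij}=\operatorname{Rot}(\eta_E(i))\,R_dR_{e_1}\operatorname{Rot}(-\eta_W(j)). \tag{14}$$
Here Rot is rotation about $N$, and $d$ is (13) in a reference frame with $e=e_1$. Vertical edges are analogous. We have
$$R_dR_e=I+\ell\,e\wedge(P+kN)+O(\ell^2).$$
For smooth $u$,
$$\vartheta=\frac\pi2+\frac{u_3-u_0}2+\frac{\varepsilon^2}4W(u)+O(\varepsilon^3),\qquad(\eta_E,\eta_N,\eta_W,\eta_S)=\frac\varepsilon2(-u_y,u_x,u_y,-u_x)+O(\varepsilon^2). \tag{15}$$
So (14) agrees with (11) to first order.

### 4.3 Proof of Theorem C(b)

Enlarge $K$ to a disc, and apply Lemma 2 to $E_\varepsilon=\varepsilon^{-2}\mathcal G$ at the solution $u$.

By (15), the limit equation is (10). Replacing $\varepsilon$ by $-\varepsilon$ permutes the four corners, which gives condition 1. Condition 4 follows from the smoothness of (12). Condition 2 follows by solving the Dirichlet problem on a good domain containing $K$.

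For condition 3, note that $g(a,b)-a/2$ vanishes to third order, and that $\vartheta-\theta$ is $\varepsilon^2$ times a smooth function. Hence $L_\varepsilon$ is $D_1^2+D_2^2$ plus an operator of order zero.

Suppose $\psi_\varepsilon$ is supported in $K$, with $\|\psi_\varepsilon\|=1$ and $\|L_\varepsilon^*\psi_\varepsilon\|\to0$. Pairing with $\psi_\varepsilon$ bounds $D_1\psi_\varepsilon$ and $D_2\psi_\varepsilon$. By (5), the weak limits of $\psi_\varepsilon$ and of $\kappa\psi_\varepsilon$ each solve an equation $\Delta\psi+V\psi=0$ with $V$ smooth. They have compact support, so they vanish by unique continuation. This contradicts Lemma 1.

We obtain exact solutions $u^\varepsilon=U+O(\varepsilon^\infty)$, and Lemma 8 gives the nets. The matrix (14), evaluated on $U$, is smooth in $\varepsilon$ and in the edge midpoint. Under $\varepsilon\mapsto-\varepsilon$, the endpoints are exchanged, so are $\eta_E$ and $\eta_W$, and $R_dR_{e_1}$ is inverted. Thus Lemma 3 applies and gives the asserted convergence. ∎

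### 4.4 Horospherical nets

Let $(c,H)=(-1,1)$. For a cmc net, put $Y=X+N+Q$. This vector is null and orthogonal to $Q$, so it represents a point of the sphere at infinity. By (3), $Y$ is a Christoffel dual of $X$, so it is an isothermic net of cross-ratio $-1$. On an edge,
$$\langle X_i,Y_i\rangle=-1,\qquad\langle X_i,Y_j\rangle=\langle X_j,Y_i\rangle=-1\pm\varepsilon^2/2,\qquad\langle X_i,X_j\rangle\langle Y_i,Y_j\rangle=\varepsilon^4/4.$$
The cross-ratio $q=[X_i,X_j,Y_j,Y_i]$ therefore has $|q|=\varepsilon^2/2$ and $|1-q|=1\mp\varepsilon^2/2$. Hence $q=\pm\varepsilon^2/2$.

By the cross-ratio criterion of [HJ, §3.5], $X$ is a Darboux transform of an isothermic net in the sphere at infinity. This is the definition of a horospherical net, and it proves the last assertion of Theorem C.

## 5. Umbilics and topology: proof of Theorem C(a)

We may replace $f$ by any cmc-$H$ immersion that is sufficiently $C^1$-close to it near $K$. We do so in Steps 1 and 3.

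### Step 1. Removing continuous symmetries

Take a good domain with analytic boundary that contains $K$ in its interior. By the implicit function theorem, any small smooth boundary function is attained by a cmc-$H$ normal graph over this domain. Choose the boundary function nowhere analytic.

We claim that no nonzero Killing field is tangent to this graph. Suppose one is.

If it is transverse to the boundary at some point, its flow carries a neighbourhood of that point into the interior, where the surface is analytic. The boundary function is then analytic near that point.

Otherwise, some boundary arc lies in an orbit of the field or in its zero set, which is a geodesic. That arc is analytic, and so is the boundary function on it.

Both cases are contradictions. So we may assume that no nonzero Killing field is tangent to $f$. In particular, $f$ is not totally umbilic, and its umbilics are isolated. Fix a good domain $\Omega$ that contains $K$ in its interior and has no umbilic on its boundary. The group $\pi_1\Omega$ is free, say of rank $b$.

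### Step 2. The periods can be varied freely

Let $\Xi=e_1\wedge e_2:\Omega\to\mathfrak g$ be the infinitesimal rotation about the normal. It is analytic, also at umbilics.

Vary $u$ by $v$ in the connection $T^{-1}dT$, and conjugate the variation by $T$. Using (11), the result is
$$\omega(v)=\Xi\,{*dv}-v\,{*d\Xi}.$$
Indeed, with $P'=P+HN$, equation (11) gives
$$\Xi_x=(e^uP'+e^{-u}N)\wedge e_2,\qquad\Xi_y=e_1\wedge(e^uP'-e^{-u}N).$$
If $Jv=0$, then $\omega(v)$ is closed, and its periods are the first variation of the monodromy. Applying closedness to local nonvanishing solutions $v$ shows that $J\Xi=0$.

The wedge pairing on $\Lambda^2Q^\perp$ is nondegenerate. A Killing field pairs to zero with $\Xi(p)$ exactly when it is tangent to $f$ at $p$. By Step 1 and analyticity,
$$\text{no nonzero }\xi\in\mathfrak g^*\text{ annihilates }\Xi\text{ on an open set.} \tag{16}$$

**Lemma 9.** *The map $v\mapsto[\omega(v)]\in H^1(\Omega;\mathfrak g)$, defined on smooth solutions of $Jv=0$, is onto.*

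*Proof.* Suppose not. By Poincaré duality, there is a closed $\mathfrak g^*$-valued form $\zeta$, nonzero in $H^1_c(\operatorname{int}\Omega;\mathfrak g^*)$, such that $\int\zeta\wedge\omega(v)=0$ for all solutions $v$.

Write $\zeta=d\xi$ on the universal cover. Since $J\Xi=0$, the form $J(\xi(\Xi))$ descends to $\Omega$ and has compact support in the interior. Integration by parts gives
$$\int v\,J(\xi(\Xi))=-\int\zeta\wedge\omega(v)=0.$$

Solve $J\psi=J(\xi(\Xi))$ with $\psi=0$ on $\partial\Omega$. The boundary values of $v$ are arbitrary, so Green's formula shows that the normal derivative of $\psi$ also vanishes. By unique continuation, $\psi=0$ near $\partial\Omega$.

Normalize $\xi$ to vanish near one boundary point of the cover. Unique continuation then gives $\psi=\xi(\Xi)$ on the whole cover. By (16), $\xi$ has no periods and vanishes near $\partial\Omega$. So $\zeta$ is zero in $H^1_c$, a contradiction. ∎

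### Step 3. Passing to a grid atlas

An umbilic $a$ of order $m_a$ is a cone point of the flat atlas, with angle $(m_a+2)\pi$. Put $\gamma_a=2/(m_a+2)$. Near $a$,
$$u=(\gamma_a-1)\log|z|+\text{a smooth function of }z^{\gamma_a}.$$

Choose solutions $v_1,\dots,v_{6b}$ of $Jv=0$ whose classes $[\omega(v_j)]$ form a basis of $H^1(\Omega;\mathfrak g)$. Deform the atlas by (6), keeping it fixed near the umbilics. Since $\Omega$ is good, the implicit function theorem gives solutions $u_{s,t}$ of (10) in the deformed atlas, with $u_{s,t}-u$ smooth on $\Omega$ and equal to $\sum t_jv_j$ on $\partial\Omega$.

By Bonnet's theorem, each $u_{s,t}$ defines a cmc-$H$ immersion of the universal cover, with monodromy in $G^b$. At $(s,t)=(0,0)$, the $t$-derivative of the monodromy is invertible. So the monodromy is trivial for some $t=t(s)$, with $t(s)\to0$ as $s\to0$.

Choose a small $s$ that gives a grid atlas, replace $f$ by the resulting immersion, and recentre $t$. We now have the following situation.

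- There is a grid atlas in which each umbilic is an *even* vertex ($\kappa=1$) of valence $2m_a+4$.
- There is a smooth family $u_t$ of solutions of (10), for $t$ in a small closed ball $B\subset\mathbb R^{6b}$. The domain $\Omega$ is good for all of them, and $u_0$ belongs to $f$.
- The monodromy $\mathfrak m:B\to G^b$ is a diffeomorphism onto its image, with $\mathfrak m(0)=1$.

### Step 4. Solving the discrete equation

All estimates in this step are uniform in $t$, which we drop from the notation. Let $\gamma=\min\gamma_a$. Let $\rho$ be the maximum of $\varepsilon$ and the flat distance to the umbilics. If there are no umbilics, take $\rho=1$ and $\gamma=\frac12$.

Choose a harmonic function $\mathfrak h$ on $\Omega$ minus the umbilics, with the same logarithmic singularities as $u$. A combination of Green's functions will do. Put
$$u^\pm=u\pm\mathfrak h,$$
and extend these functions smoothly a little beyond $\partial\Omega$. We use $u^+$ at even vertices and $u^-$ at odd vertices. This places the entire singularity on one sublattice, where a circle pattern can model it. The edge data depend only on $u_i+u_j$, so $\mathfrak h$ cancels from them to leading order.

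Write $\nabla$ for the undivided difference along a diagonal of a face, and $\nabla'$ for the difference along the other diagonal.

**Proposition 10.** *For small $\varepsilon$ there is a solution $u^\varepsilon$ of $\mathcal G=0$ at all vertices in $\Omega$, depending continuously on $t$. It satisfies the hypotheses of Lemma 8, with $\ell_{ij}\le C\varepsilon\rho^{\gamma-1}$. On compact subsets of $\operatorname{int}\Omega$ without umbilics,*
$$u^\varepsilon-u^\pm=o(1),\qquad\nabla(u^\varepsilon-u^\pm)=o(\varepsilon). \tag{17}$$

*Proof.* We begin with two standard estimates.

Let $v$ vanish at the vertices outside $\Omega$, and put $\|v\|_E^2=\sum|\nabla v|^2$. Piecewise linear interpolation on the even and odd diagonal lattices gives functions $v^\pm$ with Dirichlet energy at most $C\|v\|_E^2$. Sobolev's inequality yields, for $2\le p<\infty$,
$$\Big(\varepsilon^2\sum|v|^p\Big)^{1/p}\le C_p\|v\|_E,\qquad\sup|v|\le C_p\,\varepsilon^{-2/p}\|v\|_E. \tag{18}$$

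Next, suppose that the lattice Laplacian of a function $v$ equals $\operatorname{div}F_1+F_0$ on a square of radius $R\ge2$ in $\mathbb Z^2$. Then at the centre
$$|\nabla v|\le C\big(R^{-1}\sup|v|+R\sup|F_0|+\log R\,\sup|F_1|\big). \tag{19}$$
To see this, subtract the potential of the right side and apply the gradient estimate for discrete harmonic functions. The first and second differences of the potential kernel are $O(r^{-1})$ and $O(r^{-2})$; see [LL, §§4.4, 6.3].

*Weak form.* The function $g$ is odd in its first argument and even in its second. So for any vertex function $U$ and test function $\varphi$,
$$\sum_p\varphi\,\mathcal G(U)=-\sum_{\rm diagonals}g(\nabla U,\nabla'U)\,\nabla\varphi+\pi\sum_am_a\varphi(a)+\sum_p\varphi\,\mathcal R(U), \tag{20}$$
where $\mathcal R=\sum(\vartheta-\theta)$.

*The model at an umbilic.* We use the discrete power function $Z^{\gamma_a}:\mathbb Z_+^2\to\mathbb C$ of [AB]. It is an embedded orthogonal circle pattern with centres at the even vertices. It maps the axes to the rays of arguments $0$ and $\gamma_a\pi/2$. Bobenko and Its [BI, §1 and Theorem 1] recall these facts and prove
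$$Z^{\gamma_a}(m,n)=\text{const}\cdot(m+in)^{\gamma_a}\big(1+O(r^{-2})\big),\qquad r=|m+in|.$$

By reflection, $2m_a+4$ copies give a planar pattern on the cone lattice. Let $\Lambda$ be twice the logarithm of the radius at even vertices, and $0$ at odd vertices. Its angles $\theta$ are those of the pattern, so $\sum\theta=2\pi$ at every vertex.

After adding a constant on the even vertices, the function $\lambda=\Lambda-2(\gamma_a-1)\log r$ is $O(r^{-1})$ there. In particular, $\nabla\Lambda=O(r^{-1})$. Since $g(a,0)=a/2+O(a^3)$, the lattice Laplacian of $\lambda$ is $O(r^{-3})$. So (19) gives $\nabla\lambda=O(r^{-2})$.

Define $U=u^-$ at odd vertices. At even vertices, define $U=u^++\sum_a\chi_a\lambda(z/\varepsilon)$, where $\chi_a$ is a fixed cutoff equal to $1$ near $a$. The logarithms cancel, so $U$ is also defined at the umbilics. Near each umbilic,
$$\nabla U=\nabla\Lambda+O(\varepsilon\rho^{\gamma-1}).$$
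On every face, the even diagonal difference of $U$ is bounded and the odd one is $O(\varepsilon^\gamma)$. Also $\ell_{ij}\le C\varepsilon\rho^{\gamma-1}$ and $|k_{ij}|\le C$.

Consequently, on a small fixed supremum-norm neighbourhood of $U$, the hypotheses of Lemma 8 hold and $g$ has bounded derivatives. On the same neighbourhood, by (12),
$$|\mathcal R|+|\mathcal R'|+|\mathcal R''|\le C\varepsilon^2\rho^{2\gamma-2}. \tag{21}$$

*The residual.* Split $\varphi$ using a cutoff between $\rho=\sqrt\varepsilon$ and $\rho=2\sqrt\varepsilon$. Each piece has energy norm at most $C(\|\varphi\|_E+\sup|\varphi|)$.

For the inner piece, compare (20) with the exact planar equation for $\Lambda$. The error in $g$ has square sum $O(\sum\varepsilon^2\rho^{2\gamma-2})=O(\varepsilon^\gamma)$. Likewise $\sum|\mathcal R|=O(\varepsilon^\gamma)$.

For the outer piece, replace $U$ by $u^\pm$. This changes $g$ by $O(\varepsilon^2/\rho^2)$, which has square sum $O(\varepsilon)$. It changes $\mathcal R$ by $O(\varepsilon^3/\rho^3)$. Taylor expansion, as in (15), gives
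$$\mathcal G(u^\pm)=\varepsilon^2\big(\Delta u^\pm+W(u)\big)+O(\varepsilon^3/\rho^3)=O(\varepsilon^3/\rho^3).$$
The sum of $\varepsilon^3/\rho^3$ over the outer region is $O(\sqrt\varepsilon)$.

Combining the two pieces and using (18),
$$\Big|\sum\varphi\,\mathcal G(U)\Big|\le C\varepsilon^{\gamma/2}\big(\|\varphi\|_E+\sup|\varphi|\big)\le C\varepsilon^{\gamma/4}\|\varphi\|_E. \tag{22}$$

*Invertibility.* We claim that $\mathcal G'(U)$, as a map from the energy space to its dual, has a uniformly bounded inverse. Otherwise, there are sequences $\varepsilon\to0$, $t\to t_\infty$ and $v$, with $\|v\|_E=1$ and $\mathcal G'(U)v\to0$. We may assume that the interpolants converge to limits $v^\pm\in H_0^1(\Omega)$, weakly in $H^1$ and strongly in every $L^p$ with $p<\infty$.

On all diagonals, $\partial_1g$ lies between two positive constants. Moreover, $\partial_2g\to0$ uniformly, because one of the two arguments is $O(\varepsilon^\gamma)$. The weight $\rho^{2\gamma-2}$ is bounded in $L^{p}$ for some $p>1$. So testing the linearization of (20) with $v$, and using (21), shows that $v^+$ and $v^-$ are not both zero.

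Now test with a smooth function supported away from the umbilics, restricted to one sublattice. In the limit,
$$\Delta v^\pm+\tfrac12W'(u)(v^++v^-)=0.$$
These equations extend across the umbilics, since points have zero capacity. Thus $J(v^++v^-)=0$ and $\Delta(v^+-v^-)=0$. Since $\Omega$ is good, $v^\pm=0$. This contradiction proves the claim.

*The exact solution.* On the ball $\|v\|_E\le\varepsilon^{\gamma/8}$ we have $\sup|v|=o(1)$, by (18). The second derivative of $\mathcal G(U+v)$ is uniformly bounded there in the energy norms. For the first term of (20), this follows from $\sup|\nabla v|\le\|v\|_E$. For the last term, it follows from (18), (21) and Hölder's inequality.

By (22), the map $v\mapsto v-\mathcal G'(U)^{-1}\mathcal G(U+v)$ is a contraction of this ball. Its fixed point is continuous in $t$ and satisfies $\|v\|_E=O(\varepsilon^{\gamma/4})$. Put $u^\varepsilon=U+v$.

*The gradient estimate.* Only the second part of (17) remains. On a compact set as in (17), the function $\tilde v=u^\varepsilon-u^\pm$ is $o(1)$, and $\nabla\tilde v=O(\varepsilon^{\gamma/4})$. There $\mathcal R=\varepsilon^2W(u)+o(\varepsilon^2)$.

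So on either sublattice, the Laplacian of $\tilde v$ is $\operatorname{div}F_1+o(\varepsilon^2)$, with $|F_1|\le C(\varepsilon+\sup|\nabla\tilde v|)^3$. Apply (19) with $R$ comparable to $1/\varepsilon$. On a slightly smaller set,
$$|\nabla\tilde v|\le o(\varepsilon)+C|\log\varepsilon|\,(\varepsilon+\sup|\nabla\tilde v|)^3.$$
Finitely many iterations on nested sets give $\nabla\tilde v=o(\varepsilon)$. ∎

### Step 5. Closing the periods

Remove from $\Omega$ a thin boundary collar that misses $K$ and the umbilics. Lemma 8 develops $u^\varepsilon_t$ into a cmc-$H$ net on the universal cover of what remains. Normalize its frame at a regular base vertex. Its monodromy $\mathfrak m_\varepsilon(t)\in G^b$ is continuous in $t$.

Away from the umbilics, (17) gives $\ell_{ij}=\varepsilon e^u+o(\varepsilon)$ and $k_{ij}=H\pm e^{-2u}+o(1)$. The formula for $\eta$ in (15) holds with $u^\pm$ in place of $u$ and with error $o(\varepsilon)$. The ends of an edge have opposite parity, so on a horizontal edge
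$$\eta_E(i)-\eta_W(j)=-\tfrac\varepsilon2(u_y^++u_y^-)+o(\varepsilon)=-\varepsilon u_y+o(\varepsilon).$$
Vertical edges are analogous. Thus (14) agrees with the transport of (11) up to $o(\varepsilon)$ per edge.

The discrete frames therefore converge along paths of bounded length that stay away from the umbilics, uniformly in $t$. In particular, $\mathfrak m_\varepsilon\to\mathfrak m$ uniformly on $B$. By Brouwer degree, there are $t_\varepsilon\to0$ with $\mathfrak m_\varepsilon(t_\varepsilon)=1$. If $b=0$, there is nothing to adjust.

The corresponding nets are single-valued near $K$. They converge to $(f,N_f)$ locally uniformly away from the umbilics.

Finally, a vertex within flat distance $\rho_0$ of an umbilic can be joined to a vertex at distance about $\rho_0$ by a lattice path of total edge length at most
$$C\sum_{1\le j\le C\rho_0/\varepsilon}\varepsilon(j\varepsilon)^{\gamma-1}\le C\rho_0^\gamma.$$
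Since the $k_{ij}$ are bounded, $N$ also changes by $O(\rho_0^\gamma)$ along this path. Letting $\rho_0\to0$ shows that the convergence is uniform near $K$. This proves Theorem C(a). ∎
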